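\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Few projections of prescribed ranks]{Phase retrieval by fewer than $2M-1$ projections of prescribed ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cahill, Casazza, Peterson and Woodland proved that phase retrieval in $\RR^M$ is possible with $2M-1$ subspaces of any prescribed dimensions. Can fewer subspaces be used, and does the answer depend on the dimensions? Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. We show that $2M+6-\alpha(M-1)$ subspaces suffice for every list of dimensions between $2$ and $M-2$. This range cannot be enlarged to include lines or hyperplanes, and for almost all $M$ the saving has the optimal order $\log M$. In $\CC^M$ we show that $4M-3-\alpha(M-1)$ proper subspaces of any prescribed dimensions suffice. We close with several open problems.
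\end{abstract}

\maketitle

\section{Introduction}

Detectors in optics, crystallography and quantum tomography record intensities but not phases. Often a recorded intensity is the energy of the signal in a subspace whose dimension is fixed by the experiment \cite{BE}. One then wants to know how many subspaces of the given dimensions are needed to determine every signal.

For lines in $\RR^M$ the answer is $2M-1$ \cite{BCE}. The main theorem of Cahill, Casazza, Peterson and Woodland \cite{CCPW} states that $2M-1$ subspaces suffice in $\RR^M$ for any prescribed dimensions between $1$ and $M-1$. They obtain $4M-3$ in $\CC^M$, and they ask for the minimal number and whether it depends on the dimensions. Edidin \cite{E} showed that $2M-1$ generic subspaces work and that no fewer will do when $M=2^k+1$. In $\RR^4$, six planes suffice \cite{X}, and so do six hyperplanes \cite{BCC}. Frick \cite{F} recently found $2M-2$ positive definite measurements, not required to be projections, for every even $M\geq4$. A general lower bound of $2M-2$ subspaces was proposed in \cite{CG}, which is now marked as having a gap. Wang and Xu \cite{WX} proved the lower bound $2M-O(\log M)$ for arbitrary quadratic measurements.

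In $\CC^M$, generic families of $4M-4$ lines \cite{CEHV} or subspaces \cite{WX} work. Computer-certified families of $4M-5$ lines are known for $M=4$ \cite{V} and $M=6$ \cite{K}. Write $\alpha(n)$ for the number of ones in the binary expansion of $n$. When the measurements need not be projections, Heinosaari, Mazzarella and Wolf \cite{HMW} showed that $4M-3-\alpha(M-1)$ suffice, using Milgram's bilinear maps \cite{M}.

To fix terminology, let $\KK$ be $\RR$ or $\CC$, and let $\{W_n\}_{n=1}^N$ be subspaces of $\KK^M$ with orthogonal projections $P_n$. The subspaces \emph{allow phase retrieval} if the numbers $\norm{P_nx}^2$ determine each $x\in\KK^M$ up to a unimodular scalar. Our main result, Theorem \ref{real}, is that in $\RR^M$ this can be achieved with
\[
N=2M+6-\alpha(M-1)
\]
subspaces whose dimensions are prescribed arbitrarily in $\{2,\ldots,M-2\}$. The dimensions need not be equal. This is fewer than $2M-1$ whenever $\alpha(M-1)\geq8$, which holds for a set of $M$ of density one. For $M=2^k$ the number is $2M+6-\log_2M$.

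Section \ref{sec:forms} gives tools for trading quadratic forms for projections of prescribed ranks without increasing their number. In section \ref{sec:complex} we apply them in $\CC^M$, where we reach $4M-3-\alpha(M-1)$ with subspaces of any dimensions. Section \ref{sec:real} derives the real theorem from the complex construction and shows in what sense it is sharp. We do not determine the exact minimum in $\RR^M$, and section \ref{sec:open} discusses what remains.

\section{From quadratic forms to projections}\label{sec:forms}

Let $V$ be an $M$-dimensional space over $\KK$. A \emph{form} is a real quadratic form $q$ on $V$, required to be Hermitian if $\KK=\CC$. We write $q(x,y)$ for the associated symmetric real bilinear form. A \emph{zero} of a family of forms is a pair of nonzero vectors $x,y$ with $q(x,y)=0$ for every $q$ in the family.

Since $q(x+y)-q(x-y)=4q(x,y)$, we have the following standard criterion \cite{E,WX}. For $\KK=\RR$, a family allows phase retrieval if and only if it has no zeros. For $\KK=\CC$, it does so if and only if every zero has $y\in i\RR x$. The property depends only on the real span of the family. It survives small perturbations of a finite family, by compactness of the set of pairs of unit vectors (with $\re\inner{y}{ix}=0$ in the complex case).

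Fix a subspace $U\subseteq V$ and an inner product on $U$. For $\varphi,\psi\in V^*$, let $\inner{\varphi}{\psi}_U$ be the dual inner product of their restrictions to $U$. Orthogonality of functionals always refers to $\inner{\cdot}{\cdot}_U$. A form is \emph{admissible of rank $r$} if it is $|\varphi_1|^2+\cdots+|\varphi_r|^2$ with $\varphi_1,\ldots,\varphi_r$ orthonormal. Two admissible forms are \emph{orthogonal} if their functionals are, and then their sum is admissible. If $U=V$, the admissible forms are exactly the forms $\norm{Px}^2$.

We begin with a variant of the lemma on zero-one matrices in \cite{CCPW}.

\begin{lemma}\label{span}
Assign a size $1$ or $2$ to each of the forms $q_1,\ldots,q_n$, and let $D$ be the total size. Call a sum of distinct $q_j$ of total size $r$ an \emph{$r$-sum}. Suppose that either
\begin{enumerate}[(a)]
\item all sizes are $1$, and $1\leq r_1,\ldots,r_n\leq D-1$, or
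\item at least three sizes are $1$, and $2\leq r_1,\ldots,r_n\leq D-2$.
\end{enumerate}
Then one can choose an $r_j$-sum for each $j$ so that these $n$ sums have the same span as $q_1,\ldots,q_n$.
\end{lemma}

\begin{proof}
It is enough to show that the $r$-sums span for each fixed $r$ in the stated range, since the sums can then be chosen greedily. Let $w$ be a linear functional vanishing on all $r$-sums.

Given two forms of size $1$, the remaining forms contain an $(r-1)$-sum. In case (b) this holds because they include a form of size $1$, so every size from $0$ to $D-2$ occurs. Hence $w$ has a common value $a$ on the forms of size $1$. Given one form of size $2$ and two of size $1$, the remaining forms likewise contain an $(r-2)$-sum. Hence $w=2a$ on the forms of size $2$. Now $ra=0$, so $w$ vanishes on every $q_j$.
\end{proof}

Next let $\xi_1,\ldots,\xi_M$ be a basis of $V^*$ in which the first $u=\dim U$ members are orthonormal and the others vanish on $U$. Partition it into $n$ groups of size $1$ or $2$, no group containing members of both kinds. The sum of $|\xi_j|^2$ over a group is a \emph{coordinate atom}.

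\begin{lemma}\label{convert}
Suppose the coordinate atoms and $r_1,\ldots,r_n$ satisfy (a) or (b) of Lemma \ref{span}, with $D=M$. For $n<j\leq N$, let $q_j$ be admissible of rank $r_j$ or $M-r_j$. If the coordinate atoms together with the $q_j$ allow phase retrieval, then so do some subspaces of $\KK^M$ of dimensions $r_1,\ldots,r_N$.
\end{lemma}

\begin{proof}
Give $V$ the Hilbert norm
\[
\norm{x}_\delta^2=\sum_{j\leq u}|\xi_j(x)|^2+\delta^{-2}\sum_{j>u}|\xi_j(x)|^2.
\]
The dual inner product tends to $\inner{\cdot}{\cdot}_U$ as $\delta\to0$. Applying Gram--Schmidt to the functionals of $q_j$ therefore gives the form $q_j^\delta$ of an orthogonal projection of the same rank, with $q_j^\delta\to q_j$. Fix $\delta$ so small that the coordinate atoms and the $q_j^\delta$ allow phase retrieval.

The coordinate atoms are positive multiples of the forms of mutually orthogonal projections which sum to the identity. By Lemma \ref{span}, applied to these projections, they can be replaced by projections of ranks $r_1,\ldots,r_n$ with the same span. This span contains $\norm{x}_\delta^2$, so we may also replace $q_j^\delta$ by $\norm{x}_\delta^2-q_j^\delta$ where necessary.
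\end{proof}

The last tool produces forms which are far from being projections. Let $q^+,q^-$ be orthogonal admissible forms whose functionals span $L^+,L^-\subseteq V^*$. A form is \emph{attached} to $(q^+,q^-)$ if it is a sum of terms $\re(\overline\varphi\psi)$, in each of which either $\varphi\in L^+$ and $\psi\perp L^+$, or $\varphi\in L^-$ and $\psi\perp L^-$.

\begin{lemma}\label{pair}
Let $q^+,q^-,f$ be mutually orthogonal admissible forms, where $f=0$ is permitted, and suppose both $q^\pm+f$ have rank $r$. Let $X$ be attached to $(q^+,q^-)$. Let $\mathcal F$ be a finite family whose span contains $q^++q^-$ and $f$. If $\mathcal F\cup\{q^+-q^-,X\}$ allows phase retrieval, then so does $\mathcal F\cup\{p^+,p^-\}$ for some admissible forms $p^\pm$ of rank $r$.
\end{lemma}

\begin{proof}
If $p=\sum|\varphi_j|^2$ is admissible and each $\psi_j$ is orthogonal to all of $\varphi_1,\ldots,\varphi_r$, call $Y=\sum\re(\overline{\varphi_j}\psi_j)$ \emph{tangent} to $p$. The functionals $\varphi_j+\epsilon\psi_j/2$ have Gram matrix $I+O(\epsilon^2)$. Orthonormalizing them gives an admissible form $p+\epsilon Y+O(\epsilon^2)$.

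Let $L$ be the span of the functionals of $f$. Consider a term $\re(\overline\varphi\psi)$ of $X$ with $\varphi\in L^+$. Write $\psi=\psi'+\psi''$ with $\psi'\in L$ and $\psi''\perp L^++L$. Then $\re(\overline\varphi\psi'')$ is tangent to $q^++f$. Also $\re(\overline{\psi'}\varphi)$ is tangent to $q^-+f$, because $\varphi\perp L^-+L$. Terms with $\varphi\in L^-$ are treated symmetrically. Thus $X=X^++X^-$, and there are admissible forms
\[
p_\epsilon^\pm=q^\pm+f+\epsilon X^\pm+O(\epsilon^2).
\]
As $\epsilon\to0$,
\[
p^+_\epsilon-p^-_\epsilon\to q^+-q^-,\qquad
\epsilon^{-1}(p^+_\epsilon+p^-_\epsilon-q^+-q^--2f)\to X.
\]
Any sufficiently small $\epsilon$ therefore works.
\end{proof}

We call $f$ a \emph{filler}, since its only purpose is to adjust the rank.

\section{Phase retrieval with complex subspaces}\label{sec:complex}

Fix $m\geq3$, put $s=\alpha(m)$, and let $\cP$ be the space of complex polynomials of degree at most $m$. We shall construct $4m+1-s$ Hermitian forms on $\cP$ which allow phase retrieval. This count is that of \cite{M,HMW}. What we need in addition is that the forms have the shape required in section \ref{sec:forms}. Several ingredients have precedents: polynomial evaluations are used in \cite{BH}, orthonormal bases from interlacing points in \cite{J,CHST}, and measurements indexed by binary trees in \cite{ZPD}.

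Define $\tau_0(t)=t$ and $\tau_{j+1}=\tau_j^2-2$, so that $\tau_j(2\cos\theta)=2\cos(2^j\theta)$. Each $x\in\cP$ has a unique expansion
\[
x(t)=\sum_{0\leq r<2^j}t^r\,x_{j,r}(\tau_j(t)),\qquad \deg x_{j,r}\leq m_j:=\lfloor m/2^j\rfloor.
\]
For real $\sigma$ consider the Hermitian form
\[
H_{j,\sigma}(x)=\im\sum_r\overline{x_{j,r}(\sigma)}\,x_{j,r}(-\sigma).
\]
It is an odd polynomial in $\sigma$ of degree at most $2m_j$. So it is determined by its values at $m_j$ distinct positive points.

\begin{lemma}\label{tower}
Let $x,y\in\cP$ with $x\neq0$, and suppose $\re(\overline{x(t)}y(t))=0$ for all real $t$. Write $x=cg$, where $g$ is a real polynomial and the real and imaginary parts of $c$ are coprime.
\begin{enumerate}[(a)]
\item We have $y=ich$ for a real polynomial $h$.
\item If also $H_{j,\sigma}(x,y)=0$ for all $\sigma$ and all $j$ with $2^j\leq m$, then $y\in i\RR x$.
\end{enumerate}
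\end{lemma}

\begin{proof}
Write $c=u+iv$ and $y=u'+iv'$ with real polynomials. Then $uu'+vv'=0$, so $(u',v')=h(-v,u)$ by coprimality. This is (a).

For (b), we show by induction that $h/g$ is a real rational function of $\tau_j$. This is clear for $j=0$. Suppose $2^j\leq m$ and $h/g=h_j(\tau_j)/g_j(\tau_j)$ with $g_j,h_j$ real and coprime. Then $g_j(\tau_j)$ and $h_j(\tau_j)$ are coprime, so
\[
x=p\,g_j(\tau_j),\qquad y=ip\,h_j(\tau_j)
\]
for a nonzero polynomial $p$. Hence $x_{j,r}=p_{j,r}g_j$ and $y_{j,r}=ip_{j,r}h_j$, and
\[
2H_{j,\sigma}(x,y)=\bigl(g_j(\sigma)h_j(-\sigma)-h_j(\sigma)g_j(-\sigma)\bigr)\,
\re\sum_r\overline{p_{j,r}(\sigma)}\,p_{j,r}(-\sigma).
\]
The last factor is a nonzero polynomial in $\sigma$, because its top coefficient is, up to sign, a nonzero sum of squared moduli. So $h_j/g_j$ is even, and $h/g$ is a rational function of $\tau_{j+1}$.

We eventually reach $j$ with $2^j>m$. A nonconstant rational function of $\tau_j$ has degree at least $2^j$, while $h/g$ has degree at most $m$. Thus $h/g$ is constant.
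\end{proof}

We now choose sample points. For $2^d\leq m$ let
\[
S_d=\{t:\tau_d(t)=\pm\epsilon\}.
\]
Each $\tau_d$ has $2^d$ simple real zeros, and different $\tau_d$ have no common zero. Fix $\epsilon>0$ so small that $S_d$ consists of two real points near each zero of $\tau_d$, that the $S_d$ are disjoint, and that each such pair of points is adjacent in $\bigcup_dS_d$. Each $S_d$ is symmetric about $0$ and omits $0$. For $j\leq d$ we have $S_d=\tau_j^{-1}(S_{d-j})$, and each of these fibers of $\tau_j$ consists of $2^j$ real points.

Call $S_d$ a \emph{tree} if $2^d$ occurs in the binary expansion of $m$. The $s$ trees contain exactly $m$ positive points $t_1<\cdots<t_m$. Put $t_0=0$ and $t_{-k}=-t_k$.

Each tree contains some $t_k$ with $k>0$ and $k\equiv m\pmod2$. Indeed, a tree with $d\geq1$ contains two consecutive positive points, and if $S_0$ is a tree then $m$ is odd and $t_1\in S_0$. Choose one such index in each tree, including the index $m$. Call these indices \emph{special} and label them $k_1,\ldots,k_s$ with $k_s=m$. The other $m-s$ indices in $\{1,\ldots,m\}$ are \emph{ordinary}.

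Divide $\{-m,\ldots,m-1\}$ into two classes of size $m$:
\[
A=\{k:k\not\equiv m\ (\mathrm{mod}\ 2)\},\qquad B=\{k:k\equiv m\ (\mathrm{mod}\ 2)\}.
\]
For ordinary $k$, let $C(k)$ be the class containing $k$ and $-k$. Finally set
\[
U=\{x\in\cP:x(t_m)=0\}.
\]

\begin{lemma}\label{metric}
There are an inner product on $U$ and positive multiples $z_k(x)$ of $x(t_k)$, $|k|\leq m$, such that $\{z_k\}_{k\in A}$ and $\{z_k\}_{k\in B}$ are both orthonormal.
\end{lemma}

\begin{proof}
For $x\in U$ and real $t$, the function $|x(t)|^2/(t-t_m)^2$ is a polynomial of degree at most $2m-2$. Its divided difference at the $2m$ points $t_{-m},\ldots,t_{m-1}$ vanishes. The coefficients of a divided difference alternate in sign, so for suitable positive multiples
\[
\sum_{k\in A}|z_k(x)|^2=\sum_{k\in B}|z_k(x)|^2\qquad(x\in U).
\]
Each of the two sets of functionals restricts to a basis of $U^*$. Take the common value as the squared norm, and put $z_m(x)=x(t_m)$.
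\end{proof}

For $1\leq k\leq m$ define
\[
E_k=\im(\overline{z_k}z_{-k}),\qquad a_k=\frac{z_k+iz_{-k}}{\sqrt2},\qquad b_k=\frac{z_k-iz_{-k}}{\sqrt2}.
\]
Then
\begin{equation}\label{ab}
|a_k|^2+|b_k|^2=|z_k|^2+|z_{-k}|^2,\qquad |a_k|^2-|b_k|^2=-2E_k.
\end{equation}
The next lemma uses one further form for each ordinary index and none for the special ones. Thus each tree saves one measurement.

\begin{lemma}\label{herm}
For each ordinary $k$ there is a form
\[
X_k=\im(\overline{z_k}\psi_k+\overline{z_{-k}}\psi_k'),\qquad
\psi_k,\psi'_k\in\operatorname{span}\{z_l:l\in C(k)\cup\{m\},\ l\neq\pm k\},
\]
such that the family
\[
\cH=\{|z_k|^2:|k|\leq m\}\cup\{E_k:1\leq k\leq m\}\cup\{X_k:k\text{ ordinary}\}
\]
allows phase retrieval in the complex space $\cP$.
\end{lemma}

\begin{proof}
For $2^j\leq m$, let $\Sigma_j$ be the union of the sets $S_{d-j}$ over the trees $S_d$ with $d\geq j$. It contains $m_j$ positive points. The polynomial $\re(\overline{x(t)}y(t))$ is determined by its values at the $2m+1$ points $t_k$, and $H_{0,t_k}$ is a positive multiple of $E_k$. So by Lemma \ref{tower}, the forms $|z_k|^2$, $E_k$ and $H_{j,\sigma}$ ($j\geq1$, $\sigma\in\Sigma_j$) allow phase retrieval.

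Let $j\geq1$ and $\sigma\in\Sigma_j$. The fiber $\tau_j^{-1}(\sigma)$ is a symmetric set of $2^j$ points of one tree. On it $x(t)=\sum_rt^rx_{j,r}(\sigma)$, so each $x_{j,r}(\sigma)$ is a real combination of the values of $x$ on the fiber. We can therefore write
\[
H_{j,\sigma}=\sum_{k>0,\ \tau_j(t_k)=\sigma}X_{j,k},
\]
where each $X_{j,k}$ has the shape $\im(\overline{z_k}\psi+\overline{z_{-k}}\psi')$, with $\psi,\psi'$ real on real polynomials.

For $k>0$ with $t_k\in S_d$, put $X_k=\sum_{j=1}^d\eta^jX_{j,k}$. If $1\leq j'<j$, a fiber of $\tau_j$ is a union of pairs of fibers $\tau_{j'}^{-1}(\pm\sigma')$, and $H_{j',\sigma'}+H_{j',-\sigma'}=0$. Hence
\[
\eta^{-j}\sum_{k>0,\ \tau_j(t_k)=\sigma}X_k=H_{j,\sigma}+O(\eta).
\]
For small $\eta>0$, the forms $|z_k|^2$, $E_k$ and $X_k$ thus allow phase retrieval. The same cancellation shows that the $X_k$ sum to zero over each tree. So the special $X_k$ can be deleted without changing the span.

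Finally, let $k$ be ordinary. By Lagrange interpolation, the functionals $\psi,\psi'$ in $X_k$ are real combinations of the $m+1$ functionals $z_l$, $l\in C(k)\cup\{m\}$. The terms with $l=\pm k$ contribute a real multiple of $E_k$, which we subtract.
\end{proof}

Combining this with section \ref{sec:forms} settles the complex case.

\begin{theorem}\label{complex}
Let $M\geq4$ and $N=4M-3-\alpha(M-1)$. For any $r_1,\ldots,r_N\in\{1,\ldots,M-1\}$ there are subspaces $W_n\subset\CC^M$ with $\dim W_n=r_n$ which allow phase retrieval.
\end{theorem}

\begin{proof}
Take $m=M-1$ and $V=\cP$, so that $\cH$ has $N$ members. Put $r'_n=\min(r_n,M-r_n)$, which is at most $m-1$. These numbers take at most $M/2$ values, so they contain at least $(N-M/2)/2\geq m$ disjoint pairs of equal numbers. Assign one such pair to $\{E_k,X_k\}$ for each ordinary $k$. Assign the other $r'_n$ to the remaining members of $\cH$ in any way.

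Let $k$ be ordinary, with assigned rank $r'$. The form $X_k$ is attached to $(|a_k|^2,|b_k|^2)$. Take as filler a sum of $r'-1\leq m-2$ forms $|z_l|^2$ with $l\in C(k)\setminus\{\pm k\}$. By \eqref{ab} and Lemma \ref{pair}, we can replace $E_k,X_k$ by two admissible forms of rank $r'$. We do this for one $k$ at a time.

For special $k$, replace $E_k$ by $|a_k|^2$, or by $2|a_m|^2$ if $k=m$. This form is admissible of rank one. Raise it to its assigned rank by adding forms $|z_l|^2$ with $l\in B\setminus\{\pm k\}$. Then use Lemma \ref{span} to replace the forms $|z_l|^2$, $l\in B$, by admissible forms of their assigned ranks. Neither step changes the span.

The forms not yet replaced are $|z_l|^2$, $l\in A\cup\{m\}$. These are coordinate atoms, so Lemma \ref{convert} applies.
\end{proof}

For $M>4$, at least $4M-2-2\alpha(M-1)$ Hermitian forms are always needed. If moreover $M\equiv1\pmod4$ and $\alpha(M-1)\leq3$, then $4M-3-\alpha(M-1)$ are needed \cite[Section 5]{WX}. For the latter $M$, Theorem \ref{complex} is optimal for every choice of dimensions.

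\section{Phase retrieval with real subspaces}\label{sec:real}

We now regard $\cP$ and $U$ as real spaces and assume $s\geq2$. Ranks are counted over $\RR$, so $|z_k|^2$ is admissible of rank $2$ for $k\in A\cup B$. Fix a Hermitian norm on $\cP$. Orthogonality of vectors refers to the real part of its inner product.

The zeros of $\cH$ are the pairs with $y\in i\RR x$, and we must remove them using a bounded number of new forms. There are two steps. First we force $x$ to vanish at all special points, at a total cost of three forms. The zeros which survive are then few enough to be removed by a generic perturbation.

We shall use the estimate
\begin{equation}\label{lip}
\min_\pm\norm{y\pm ix}\leq C\max_{H\in\cH}|H(x,y)|\qquad(\norm x=\norm y=1).
\end{equation}
To prove it, let $y'$ be the component of $y$ orthogonal to $ix$. The left side is at most $2\norm{y'}$, and $H(x,y)=H(x,y')$ for $H\in\cH$. By Lemma \ref{herm} and compactness, $\max_H|H(x,y')|$ is at least a fixed positive multiple of $\norm{y'}$.

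For $w=(z,z')\in\CC^2$ and $\omega=e^{i\pi/4}$, define
\begin{align*}
\ell_1(w)&=z,&\pi_1(w)&=\re z+i\im z',\\
\ell_2(w)&=z',&\pi_2(w)&=\re(\omega z)+i\re(\omega z'),\\
\ell_3(w)&=(z+iz')/\sqrt2,&\pi_3(w)&=(z+\overline{z'})/\sqrt2.
\end{align*}
Each of these maps has orthonormal real and imaginary parts. The three quantities $\Theta_l(w)=\re(\overline{\pi_l(w)}\pi_l(iw))$ are $-\frac12$ times the imaginary parts of
\[
z^2-z'^2,\qquad i(z^2+z'^2),\qquad 2zz'.
\]
The squares of these three numbers sum to zero. If the numbers are all real, they therefore vanish, and $w=0$. Thus
\begin{equation}\label{hopf}
|w|^2\leq C\max_l|\Theta_l(w)|.
\end{equation}
Here $(\Theta_1,\Theta_2,\Theta_3)$ is a version of the Hopf map. It changes sign under $w\mapsto iw$, yet three equations control four real variables. This economy is familiar from the study of the level of projective spaces \cite{PS}.

Put $\zeta_j=(z_{k_j},z_{-k_j})$ for $1\leq j\leq s$. By \eqref{ab}, we may change basis in $\cH$ so that its three forms belonging to the special index $k_j$ are $|\ell_l\circ\zeta_j|^2$, $l=1,2,3$. Let $T_{0,l}=|\pi_l\circ\zeta_1|^2$, which is admissible of rank $2$. For $1\leq j<s$ and small $\delta_j>0$, set
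\[
u_{j,l}=\ell_l\circ\zeta_j+\delta_j\,\pi_l\circ\zeta_{j+1}.
\]
The indices involved lie in $B\cup\{m\}$, so $\re u_{j,l}$ and $\im u_{j,l}$ have Gram matrix $I+O(\delta_j^2)$. Orthonormalizing them gives an admissible form $T_{j,l}$ of rank $2$ with
\begin{equation}\label{T}
T_{j,l}(x,y)=\re\bigl(\overline{u_{j,l}(x)}u_{j,l}(y)\bigr)+O\bigl(\delta_j^2|u_{j,l}(x)||u_{j,l}(y)|\bigr).
\end{equation}
Let $\cS_j$ be obtained from $\cH$ by adding the three forms $T_{0,l}$ and replacing $|\ell_l\circ\zeta_n|^2$ by $T_{n,l}$ for $1\leq n<j$. The idea is that once $\zeta_n(x)=0$, the three measurements at $k_n$ are idle and can be reused to force $\zeta_{n+1}(x)=0$.

\begin{lemma}\label{chain}
For suitable $\delta_1,\ldots,\delta_{s-1}>0$, every zero $(x,y)$ of $\cS_s$ satisfies $y\in i\RR x$ and $\zeta_1(x)=\cdots=\zeta_s(x)=0$.
\end{lemma}

\begin{proof}
Write $e=y-ix$. We prove two statements by induction on $j$. For $j=s$ they give the lemma, after rescaling $y$ so that $e=0$.
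\begin{enumerate}[(a)]
\item Every zero of $\cS_j$ has $y\in i\RR x$.
\item There is a constant $C_j$ such that, if $T_{n,l}(x,y)=0$ for $0\leq n<j$ and all $l$, then $|\zeta_n(x)|\leq C_j\norm e$ for $1\leq n\leq j$.
\end{enumerate}
For $j=1$, (a) is Lemma \ref{herm}. With $w=\zeta_1(x)$, the equations $T_{0,l}(x,y)=0$ give $\Theta_l(w)=O(|w|\norm e)$. So (b) follows from \eqref{hopf}.

Assume both statements for some $j<s$, with $\delta_1,\ldots,\delta_{j-1}$ fixed. The implied constants below do not depend on $\delta_j$. Suppose $T_{n,l}(x,y)=0$ for $n\leq j$, and put $w=\delta_j\zeta_{j+1}(x)$. By (b), both $\zeta_n(x)$ and $\zeta_n(y)$ are $O(\norm e)$ for $n\leq j$. Hence
\[
u_{j,l}(x)=\pi_l(w)+O(\norm e),\qquad u_{j,l}(y)=\pi_l(iw)+O(\norm e).
\]
By \eqref{hopf} and \eqref{T},
\[
|w|^2=O\bigl(\delta_j^2|w|^2+|w|\norm e+\norm e^2\bigr).
\]
For small $\delta_j$ this gives $|w|=O(\norm e)$, which proves (b) for $j+1$.

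Now let $(x,y)$ be a zero of $\cS_{j+1}$ with unit vectors, and choose the sign of $y$ to minimize $\norm e$. The members of $\cH$ missing from $\cS_{j+1}$ are $|\ell_l\circ\zeta_n|^2$, $n\leq j$. Their values at $(x,y)$ are $O(\norm e^2)$. By \eqref{lip}, either $e=0$ or $\norm e\geq\gamma$, where $\gamma>0$ does not depend on $\delta_j$. If the second case occurred for arbitrarily small $\delta_j$, a limit of such zeros would be a zero of $\cS_j$ violating (a). This proves (a) for $j+1$ when $\delta_j$ is small.
\end{proof}

Fix such $\delta_j$. We turn to the second step.

\begin{lemma}\label{generic}
Let $1\leq r<2m$. One can find an admissible form $R$ of rank $r$ and, for each ordinary $k$,
\begin{itemize}
\item orthogonal admissible forms $q_k^\pm$ of rank $2$ with $q_k^++q_k^-=|z_k|^2+|z_{-k}|^2$,
\item a form $\widetilde X_k$ attached to $(q_k^+,q_k^-)$,
\end{itemize}
with the following property. If in $\cS_s$ we replace $E_k,X_k$ by $q_k^+-q_k^-,\widetilde X_k$ for all ordinary $k$, and add $R$ and $(\re z_0)^2$, then the resulting family has no zeros.
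\end{lemma}

\begin{proof}
\emph{The perturbation.} Let $R$ range over the admissible forms given by the $r$-dimensional subspaces of $\operatorname{span}\{\re z_l,\im z_l:l\in A\}$. For ordinary $k$, let $\lambda_k,\mu_k\in\CC$, and let $\varphi_k,\varphi'_k$ lie in the complex span of $\{z_l:l\in C(k),\ l\neq\pm k\}$. Let $\Omega$ be the space of all these parameters. Given a point of $\Omega$ and $\eta>0$, put
\[
a_k^\eta=\frac{a_k+\eta\overline{\lambda_kb_k}}{\sqrt{1+\eta^2|\lambda_k|^2}},\qquad
b_k^\eta=\frac{b_k-\eta\overline{\lambda_ka_k}}{\sqrt{1+\eta^2|\lambda_k|^2}}.
\]
The map $(a_k,b_k)\mapsto(a_k^\eta,b_k^\eta)$ is an orthogonal transformation of $\RR^4$. So the forms $q_k^+=|a_k^\eta|^2$, $q_k^-=|b_k^\eta|^2$ and
\[
\widetilde X_k=X_k+\eta\re(\mu_ka_k^\eta b_k^\eta+z_k\varphi_k+z_{-k}\varphi'_k)
\]
are of the required kind. Moreover,
\[
q_k^+-q_k^-=-2E_k+4\eta\re(\lambda_ka_kb_k)+O(\eta^2).
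\]
Call a point of $\Omega$ \emph{bad} if the resulting family has zeros for arbitrarily small $\eta$. We must show that some point is not bad.

\emph{First order equations.} Take a bad point, and zeros $(x_\eta,y_\eta)$ consisting of unit vectors along a sequence $\eta\to0$. We pass to subsequences freely. The limit is a zero of $\cS_s$, $R$ and $(\re z_0)^2$. By Lemma \ref{chain}, we can rescale $y_\eta$ so that
\[
x_\eta\to x,\qquad y_\eta=ix_\eta+e_\eta,\qquad e_\eta\perp ix_\eta,\qquad e_\eta\to0.
\]
Here $\zeta_j(x)=0$ for all $j$, $x(0)\in\RR\cup i\RR$, and $R(x,ix)=0$.

If $H\in\cH$ is not one of the forms $|\ell_l\circ\zeta_j|^2$, then $H(x_\eta,e_\eta)=H(x_\eta,y_\eta)=O(\eta)$. If $H$ is one of them, then $H(x,\cdot)=0$. It follows that $e_\eta=O(\eta)$. Otherwise a limit $e'$ of $e_\eta/\norm{e_\eta}$ would give a zero $(x,e')$ of $\cH$ with $e'\perp ix$.

Let $e$ be a limit of $e_\eta/\eta$. Then $\re(\overline{x(t_k)}e(t_k))=0$ for all $|k|\leq m$. So $(x,e)$ lies in the semialgebraic set $Y$ defined by
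\begin{gather*}
\norm x=1,\qquad e\perp ix,\qquad \re(\overline{x(t)}e(t))=0\quad(t\in\RR),\\
\zeta_1(x)=\cdots=\zeta_s(x)=0,\qquad x(0)\in\RR\cup i\RR.
\end{gather*}
For a complex quadratic form $Q$ we have $(\re Q)(x,ix)=-\im Q(x)$. Dividing the perturbed equations by $\eta$ and letting $\eta\to0$, we obtain the first two of the conditions
\begin{align}
E_k(x,e)&=-2\im(\lambda_ka_kb_k)(x),\label{e1}\\
X_k(x,e)&=\im(\mu_ka_kb_k+z_k\varphi_k+z_{-k}\varphi'_k)(x),\label{e2}\\
R(x,ix)&=0,\label{e3}
\end{align}
for all ordinary $k$.

\emph{The dimension of $Y$.} By Lemma \ref{tower}(a), a point of $Y$ is $(x,e)=(cg,ich)$, where $g,h$ are real and $c$ has no real roots. Let $d=\deg c$. Let $K_0$ be the set of ordinary $k$ with $z_k(x)=z_{-k}(x)=0$. Let $K_1$ be the set of ordinary $k\notin K_0$ with $a_k(x)b_k(x)=0$. Put $\nu=|K_1|+1$ if $K_1\neq\emptyset$, and $\nu=0$ otherwise.

Split $Y$ into finitely many semialgebraic pieces according to $d$, $K_0$, $K_1$ and whether $x(0)=0$. We claim that each piece has dimension at most
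\[
\Delta=2(m-s-|K_0|)-\nu.
\]
Both $g$ and $h$ have degree at most $m-d$, and $g\neq0$ has $2s+2|K_0|$ prescribed roots. So $(g,h)$ depends on at most $2(m-d+1)-2s-2|K_0|$ parameters.

Fix $g$. For $k\in K_1$ we have $z_k(x)=\pm iz_{-k}(x)\neq0$. That is,
\begin{equation}\label{kappa}
c(t_k)=\kappa_kc(-t_k),
\end{equation}
where $\kappa_k$ is purely imaginary and is determined by $g$ up to sign. The even polynomial $\re(\overline{c(t)}c(-t))$ has degree exactly $2d$ and vanishes at these $t_k$. Hence $|K_1|\leq d$. On even polynomials $c$, equation \eqref{kappa} reads $c(t_k)=0$. So for each choice of signs, the equations \eqref{kappa} define a complex subspace of the polynomials of degree at most $d$ whose real codimension is at least
\[
2\min\bigl(|K_1|,\lfloor d/2\rfloor+1\bigr)\geq\nu.
\]
Thus $c$ depends on at most $2d+2-\nu$ real parameters.

The condition at $0$ removes one more parameter. If $x(0)=0$, then $g$ has a further prescribed root. If not, then $c(0)$ is a nonzero element of $\RR\cup i\RR$. In all, the triples $(c,g,h)$ form a set of dimension at most $\Delta+3$. We pass from a triple to a point of $Y$ by normalizing $cg$ and taking the component of $ich$ orthogonal to $icg$. This map is constant on the three-dimensional families
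\[
(\beta c,\ \gamma g,\ \beta^{-1}h+\theta g),\qquad \beta,\gamma>0,\quad\theta\in\RR.
\]
The claim follows.

\emph{Counting conditions.} Fix $(x,e)$ in one piece, and view \eqref{e1}--\eqref{e3} as conditions on $\Omega$. Different equations involve disjoint sets of parameters. For $k\notin K_0\cup K_1$, both \eqref{e1} and \eqref{e2} are nontrivial affine conditions.

For $k\in K_1$, equation \eqref{e2} is nontrivial unless $z_l(x)=0$ for all $l\in C(k)\setminus\{\pm k\}$. This exception can occur for at most one $k\in K_1$ in each class. It cannot occur in $A$, since $x$ would then have $m-2+2s>m$ roots. So \eqref{e1} and \eqref{e2} impose at least $\Delta$ independent conditions.

Finally $x\in U$, because $\zeta_s(x)=0$. Thus $R(x,ix)$ is the real inner product in $U$ of $Px$ and $ix$, where $P$ ranges over all orthogonal projections of $U$ of real rank $r$. This is nonzero when $P$ fixes $x+ix$ and annihilates $x-ix$. So \eqref{e3} defines a proper algebraic subset of the Grassmannian.

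The parameters satisfying \eqref{e1}--\eqref{e3} for a given $(x,e)$ therefore have codimension at least $\Delta+1$ in $\Omega$. As the piece has dimension at most $\Delta$, the bad points lie in a finite union of semialgebraic sets of dimension less than $\dim\Omega$.
\end{proof}

We can now prove the main theorem. What is left is to add a few forms of rank one, so that fillers of odd rank are available.

\begin{theorem}\label{real}
Let $M\geq4$ and $N=2M+6-\alpha(M-1)$. For any $r_1,\ldots,r_N\in\{2,\ldots,M-2\}$ there are subspaces $W_n\subset\RR^M$ with $\dim W_n=r_n$ which allow phase retrieval.
\end{theorem}

\begin{proof}
If $\alpha(M-1)\leq7$, then $N\geq2M-1$ and the theorem of \cite{CCPW} applies. So assume $\alpha(M-1)\geq8$, and let $m=\lfloor(M-1)/2\rfloor$. Then $m\geq127$ and $7\leq s\leq\log_2(m+1)$, so $m\geq4s+3$.

If $M$ is even, let $V=\cP$. In this case $\alpha(M-1)=s+1$. If $M$ is odd, let $V=\{x\in\cP:z_m(x)\in\RR\}$. In this case $\alpha(M-1)=s$. In both cases $\dim_\RR V=M$ and $U\subset V$.

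Choose two indices in $B$. Choose two in $A$ if $M$ is even, and one if $M$ is odd. We require that $0$ be among the chosen indices, and that their absolute values be distinct and not special. For each chosen $l$, split $|z_l|^2$ into the two \emph{atoms} $(\re z_l)^2$ and $(\im z_l)^2$, each of size $1$. For other $l\in A\cup B$, regard $|z_l|^2$ as an atom of size $2$. Regard $|z_m|^2$ as an atom of size $M-2m$.

Take a family as in Lemma \ref{generic}, make these splittings, and restrict to $V$. It has no zeros, and up to nonzero multiples it consists of:
\begin{enumerate}[(i)]
\item the atoms with index in $A\cup\{m\}$, of which there are $m+3$ for $M$ even and $m+2$ for $M$ odd;
\item the $m-2s+4$ atoms with index in $B\setminus\{\pm k_1,\ldots,\pm k_{s-1}\}$;
\item the $3s+1$ forms $T_{j,l}$ ($0\leq j<s$) and $2|a_m|^2$, all admissible of rank $2$;
\item the $2(m-s)$ forms $q_k^+-q_k^-$ and $\widetilde X_k$, for $k$ ordinary;
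\item the form $R$.
\end{enumerate}
The total is $4m+9-s$ for $M$ even and $4m+8-s$ for $M$ odd. In both cases it equals $N$.

Put $r_n'=\min(r_n,M-r_n)$, so that $2\leq r'_n\leq m+1$. These numbers contain at least $(N-M/2)/2\geq m$ disjoint pairs of equal numbers. Assign one pair to each ordinary $k$ in (iv), and assign the rest to the other places in the list. This assignment is made before applying Lemma \ref{generic}, so we may take $R$ to have its assigned rank.

Call an atom \emph{free} if the absolute value of its index is not special. In $B$, the free atoms avoiding any given pair of indices $\pm k$ have total size at least $2m-4s-2\geq m+1$, and they include one of size $1$. So they provide fillers of every rank from $0$ to $m+1$. The same holds in $A$ when $M$ is even.

Add fillers made of free atoms of $B$ to the forms in (iii), to raise them to their assigned ranks. Next apply Lemma \ref{pair} to each pair in (iv), with a filler made of free atoms of $C(k)$ avoiding $\pm k$. This gives two admissible forms of the assigned rank $r'$, except possibly when $M$ is odd and $C(k)=A$. In that case we aim for whichever of $r'$ and $M-r'$ is even. This number is at most $M-3=2m-2$. The filler then has even rank at most $2m-4$, and the forms $|z_l|^2$, $l\in A\setminus\{\pm k\}$, supply it.

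The atoms in (ii) have total size $2m-4s+4\geq m+3$, and four of them have size $1$. By Lemma \ref{span}, they can be replaced by admissible forms of their assigned ranks with the same span. Finally, (i) is a set of coordinate atoms for $V$, at least three of which have size $1$. Lemma \ref{convert} completes the proof.
\end{proof}

Let $N(M,r)$ be the least number of $r$-dimensional subspaces allowing phase retrieval in $\RR^M$. Together with known lower bounds, Theorem \ref{real} shows how this number depends on $r$.

\begin{corollary}\label{order}
There is an absolute constant $C$ such that, for $2\leq r\leq M-2$,
\[
\alpha(M-1)-6\leq 2M-N(M,r)\leq C\log M.
\]
For $r=1$ and $r=M-1$, on the other hand, $2M-N(M,r)\leq2$. Thus, along a set of $M$ of density one, the saving $2M-N(M,r)$ has exact order $\log M$ uniformly in $2\leq r\leq M-2$, while it is bounded for lines and hyperplanes.
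\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{real}. The second is the lower bound $2M-O(\log M)$ of \cite{WX} for arbitrary real quadratic forms. We have $N(M,1)=2M-1$ by \cite{BCE} and $N(M,M-1)\geq2M-2$ by \cite{BCC}. Finally, by the law of large numbers for binary digits, $\alpha(M-1)\geq\frac13\log_2M$ on a set of density one.
\end{proof}

\section{Open problems}\label{sec:open}

Corollary \ref{order} separates lines and hyperplanes from all other dimensions. Our upper bound does not distinguish among the others, but we have no proof that the true minimum behaves in the same way.

\begin{problem}
Is $N(M,r)$ independent of $r$ for $2\leq r\leq M-2$, at least up to an additive constant? What is its exact value?
\end{problem}

The constant $6$ comes from the forms added to $\cH$ in section \ref{sec:real}, and we do not expect it to be optimal. Because of it, Theorem \ref{real} gives nothing new when $\alpha(M-1)\leq7$. By \cite{E}, it cannot be replaced by a negative number.

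\begin{problem}
Does Theorem \ref{real} hold with $6$ replaced by $0$?
\end{problem}

For hyperplanes only two values are possible, and $N(4,3)=6$ by \cite{BCC}.

\begin{problem}
For which $M$ is $N(M,M-1)=2M-2$?
\end{problem}

The real families allowing phase retrieval form an open set \cite{CCPW}. So independent, uniformly random subspaces with the dimensions in Theorem \ref{real} succeed with positive probability. Our proof chooses several small parameters in succession and gives no useful estimate of this probability or of stability.

\begin{problem}
How stable can phase retrieval be with fewer than $2M-1$ subspaces of prescribed dimensions?
\end{problem}

\end{document}
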